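\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathcal U}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand\conv{\operatorname{conv}}

\title{Shrinking Polytopes and Growth Series of Cyclotomic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck and Ho\c{s}ten proved that if $m$ has at most two odd prime divisors, then the coordinator polynomial of $\Z[\zeta_m]$ is a power of the $h$-polynomial of a simplicial polytope, which is palindromic and unimodal. We give an elementary, self-contained proof. A small rescaling of the roots of unity produces the polytope together with a shortest word for every lattice point. Moving the facets of its polar inward at a common rate then gives palindromy, unimodality, and nonnegativity in one induction. Neither commutative algebra nor the hard Lefschetz theorem is needed.
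\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Suppose that a finite set $M$ generates a lattice of rank $d$ as a monoid. The \emph{word length} $\ell(z)$ of a lattice point $z$ is the least number of elements of $M$, repetitions allowed, that add up to $z$. The \emph{growth series} and the \emph{coordinator polynomial} are
\[
  G(x) := \sum_z x^{\ell(z)} \qquad \text{and} \qquad (1-x)^d \, G(x) .
\]
For $m>1$, put $\zeta_m := e^{2\pi i/m}$ and let $M_m$ be the set of $m$th roots of unity. It generates the lattice $\Z[\zeta_m]$, of rank $\phi(m)$, and we write $G_m(x)$ and $h_m(x)$ for the resulting growth series and coordinator polynomial. As in \cite{beckhosten}, the symbol $\sqrt m$ stands for the product of the distinct primes dividing $m$.

Parker \cite{parker} conjectured that $h_m$ is the $(m/\sqrt m)$th power of a palindromic polynomial of degree $\phi(\sqrt m)$. His paper contains Kl\o ve's proof that $h_p(x) = 1+x+\dots+x^{p-1}$ for $p$ prime. Our purpose is to give a simpler proof of the main theorem of Beck and Ho\c{s}ten \cite[Theorem 3]{beckhosten}.

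\begin{theorem}[Beck--Ho\c{s}ten]\label{main}
Let $m>1$ have at most two odd prime divisors; in other words, let $m$ have the form $p^\alpha$, $p^\alpha q^\beta$, or $2^\alpha p^\beta q^\gamma$ with $p$ and $q$ prime. Then $h_m(x) = h(x)^{m/\sqrt m}$, where
\begin{enumerate}[{\rm (a)}]
\item $h(x)$ is the $h$-polynomial of a simplicial polytope of dimension $\phi(\sqrt m)$, and
\item both $h(x)$ and $h_m(x)$ are palindromic and unimodal, with nonnegative integer coefficients.
\end{enumerate}
\end{theorem}

The proof in \cite{beckhosten} finds a totally unimodular coordinate matrix for $M_{\sqrt m}$ and takes a pulling triangulation of its convex hull. It passes from the growth series to this triangulation through toric ideals, initial ideals, and Stanley--Reisner rings. Part (b) is then deduced from the Dehn--Sommerville relations and Stanley's theorem \cite{stanley} on the face numbers of simplicial polytopes, which rests on the hard Lefschetz theorem. Ardila, Beck, Ho\c{s}ten, Pfeifle, and Seashore \cite{ardila} later replaced the initial ideals by a count of lattice points in unimodular cones. There are also general results on centrally symmetric polytopes of unimodular matrices \cite{dali,ohsugihibi} and on Gorenstein polytopes with regular unimodular triangulations \cite{brunsroemer}, but along this route unimodality still comes from Stanley's theorem.

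We use only the formula $[\Q(\zeta_m):\Q] = \phi(m)$ and basic facts about convex polyhedra. In Section \ref{relationsection} we reduce to squarefree $m$ and show that every dependent set of roots satisfies a relation with coefficients $0,\pm1$. In Section \ref{wordsection} we write down the simplicial polytope and prove (a). A reader who is content to quote the Dehn--Sommerville relations and Stanley's theorem, as \cite{beckhosten} does, may stop there. In Section \ref{palindromysection} we show that both can be avoided: the same $0,\pm1$ relations give a recursion for $h(x)$ whose terms are visibly palindromic and unimodal. Section \ref{computationsection} illustrates the recursion and is not part of the proof.

Several of our ingredients have earlier sources. The decomposition in Lemma \ref{squarefree} and the description of the relations in Lemma \ref{signs} are classical (see \cite{lamleung}), and Martin and Reiner \cite{martinreiner} give both in the language of matroids. The count of lattice points by cones is the one in \cite[Section 2]{ardila}, and generic weights are the standard way to produce regular triangulations. Following an $h$-vector through the flips caused by moving facets is a technique of McMullen \cite{mcmullen}. Moving all facets at the same rate is the adjunction process of \cite{adjunction}, related to the toric minimal model program \cite{reid}. The closest precedents for our recursion that we know are the wall-crossing formulas for quiver moduli of Filippini and Stoppa \cite{filippinistoppa} and of Arg\"uz and Bousseau \cite{arguzbousseau}, which also produce sums of products of quantum integers. Our contribution is the observation that, for any configuration with $0,\pm1$ relations, all the flips change the $h$-polynomial in the same direction, together with the resulting short proof of Theorem \ref{main}.

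%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Relations among Roots of Unity}\label{relationsection}

We begin with a direct proof of \cite[Theorem 2]{beckhosten}.

\begin{lemma}\label{squarefree}
For every $m>1$ we have $h_m(x) = h_{\sqrt m}(x)^{m/\sqrt m}$.
\end{lemma}

\begin{proof}
Put $n = \sqrt m$ and $k = m/n$, so that $\zeta_m^k = \zeta_n$ and $\phi(m) = k\,\phi(n)$. Then
\[
  M_m = \bigcup_{j=0}^{k-1} \zeta_m^j M_n
  \qquad \text{and} \qquad
  \Z[\zeta_m] = \bigoplus_{j=0}^{k-1} \zeta_m^j \, \Z[\zeta_n] ,
\]
where the sum is direct because the ranks add up to $\phi(m)$. Each generator lies in one summand, so word length is additive over the summands. Hence $G_m = G_n^k$.
\end{proof}

\begin{definition}
A \emph{configuration} of dimension $d$ is a finite family $(v_i)_{i\in E}$ that spans a $d$-dimensional $\Q$-vector space $V$ and has sum zero. Repeated vectors and zero vectors are allowed. A \emph{relation} is a vector $c \in \Q^E$ with $\sum c_i v_i = 0$, and a subset of $E$ is \emph{dependent} if it contains the support of a nonzero relation. The configuration is \emph{unimodular} if every dependent set contains the support of a nonzero relation with entries in $\{0,\pm1\}$.
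\end{definition}

For example, $M_m$ is a configuration in $\Q(\zeta_m)$.

\begin{lemma}\label{signs}
If $m>1$ is squarefree and has at most two odd prime divisors, then $M_m$ is unimodular.
\end{lemma}

\begin{proof}
Choose distinct odd primes $p,q$ with $m \mid 2pq$, so that $M_m \subseteq M_{pq} \cup -M_{pq}$. A set containing two opposite roots has the relation $u+(-u)=0$. Any other subset of $M_m$ is carried injectively into $M_{pq}$ by changing signs. So we may assume that $m=pq$.

Let $\sum c_{ij}\,\zeta_p^i \zeta_q^j = 0$ be a nonzero relation, where $0 \le i<p$ and $0 \le j<q$. Since $\phi(pq)=(p-1)\phi(q)$, the minimal polynomial of $\zeta_p$ over $\Q(\zeta_q)$ is $1+x+\dots+x^{p-1}$. Hence $\sum_j c_{ij}\zeta_q^j$ does not depend on $i$. Thus $\sum_j (c_{ij}-c_{0j})\zeta_q^j = 0$, and so $c_{ij}-c_{0j}$ does not depend on $j$. We can therefore write
\[
  c_{ij} = \alpha_i - \beta_j
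\]
with rational $\alpha_i, \beta_j$. Conversely, every array of this form is a relation. Pick $k,l$ with $c_{kl} \ne 0$, and let $\chi \colon \Q \to \{0,1\}$ be the indicator function of $\{\alpha_k\}$. The relation $\chi(\alpha_i)-\chi(\beta_j)$ has entries in $\{0,\pm1\}$, vanishes wherever $c$ does, and equals $1$ at $(k,l)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Shortest Words and Simplicial Polytopes}\label{wordsection}

Fix a configuration and a weight vector $w \in \R^E$. We call $w$ \emph{generic} if $c \cdot w \ne 0$ for every nonzero relation $c$. This holds whenever the $w_i$ are linearly independent over $\Q$, so generic weights are dense. A linear functional $y$ on $V \otimes \R$ is \emph{feasible} if
\[
  y(v_i) \le w_i \qquad \text{for all } i \in E ,
\]
and its \emph{tight set} then consists of those $i$ for which equality holds. Let $\Delta(w)$ be the collection of all subsets of tight sets; it has no members if no functional is feasible. For any collection $\Delta$ of subsets of $E$, put
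\[
  g(\Delta) := \sum_{F \in \Delta} \left( \frac{x}{1-x} \right)^{|F|} .
\]
If $\Delta$ is the boundary complex of a simplicial $d$-polytope, with $f_{k-1}$ faces having $k$ vertices, then
$(1-x)^d g(\Delta) = \sum_{k=0}^d f_{k-1}\, x^k (1-x)^{d-k}$
is by definition the \emph{$h$-polynomial} of the polytope.

\begin{proposition}\label{words}
Let $(v_i)_{i \in E}$ be a unimodular configuration that generates $\Z^d$, where $d \ge 1$, and let $w$ be generic with $|w_i-1| < \frac{1}{d+1}$ for all $i$. Then
\[
  \P := \conv \left( v_i/w_i \,:\, i \in E \right)
\]
is a simplicial $d$-polytope with boundary complex $\Delta(w)$, and $G(x) = g(\Delta(w))$.
\end{proposition}

\begin{proof}
The $v_i$ span and have sum zero, so the origin is interior to $\P$. The proper faces of $\P$ are therefore cut out by the equations $y=1$ with $y$ feasible, and $v_i/w_i$ lies on such a face exactly when $i$ is tight. A relation $c$ supported on the tight set of $y$ has $c \cdot w = y(\sum c_i v_i) = 0$, so $c=0$. Thus tight sets are independent, and $\P$ is simplicial with boundary complex $\Delta(w)$. Each ray from the origin meets the relative interior of exactly one proper face, so every $z \in \R^d$ has a unique expression
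\begin{equation}\label{normalform}
  z = \sum_{i \in F} n_i v_i \qquad \text{with } F \in \Delta(w) \text{ and all } n_i > 0 .
\end{equation}

Choose a facet $T \supseteq F$, cut out by $y=1$, and let $\sigma$ be the linear functional equal to $1$ on the basis $(v_i)_{i \in T}$. By unimodularity, every generator can be written as $v_j = \sum_{i \in T} c_i v_i$ with $c_i \in \{0,\pm1\}$. So $(v_i)_{i \in T}$ is a basis of $\Z^d$, and $z \in \Z^d$ if and only if the $n_i$ are integers. Moreover,
\[
  \sigma(v_j) = \sum_{i \in T} c_i
  \le \sum_{i \in T} c_i w_i + \frac{d}{d+1}
  = y(v_j) + \frac{d}{d+1}
  \le w_j + \frac{d}{d+1} < 2 .
\]
Being an integer, $\sigma(v_j)$ is at most $1$. Hence every word for a lattice point $z$ has length at least $\sigma(z) = \sum n_i$, and \eqref{normalform} is a shortest word. Summing $x^{\sum n_i}$ over all $F \in \Delta(w)$ and all positive integers $n_i$ gives $G(x) = g(\Delta(w))$.
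\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Palindromy and Unimodality}\label{palindromysection}

Let $\U_d$ be the set of finite sums, possibly empty, of the polynomials
\[
  x^j + x^{j+1} + \dots + x^{d-j} \qquad (0 \le j \le d/2) .
\]
The coefficients of such a sum are nonnegative integers, symmetric about $d/2$, and unimodal. We have $\U_d \, \U_e \subseteq \U_{d+e}$, because
\[
  (1+\dots+x^r)(1+\dots+x^s) = \sum_{j=0}^{\min(r,s)} \left( x^j + \dots + x^{r+s-j} \right) .
\]

\begin{theorem}\label{shrink}
For every unimodular configuration of dimension $d$ and every generic $w \in \R^E$, we have $(1-x)^d g(\Delta(w)) \in \U_d$.
\end{theorem}

To prove this we lower all the weights at the same rate. Write $\1_A$ for the indicator vector of $A \subseteq E$, and $\1 := \1_E$. At \emph{time} $t$ we use the weights $w-t\1$, and we put
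\[
  \Delta_t := \Delta(w-t\1) , \qquad s_i(y,t) := w_i - t - y(v_i) .
\]
Thus $y$ is feasible at time $t$ when all the \emph{slacks} $s_i(y,t)$ are nonnegative. Every relation $c$ satisfies
\begin{equation}\label{slacksum}
  \sum_{i \in E} c_i \, s_i(y,t) = c \cdot (w-t\1) .
\end{equation}

For fixed $F$, the set of $t$ with $F \in \Delta_t$ is a projection of a polyhedron, hence a closed interval (possibly empty or unbounded). So $\Delta_t$ changes only finitely often, and the complexes $\Delta_{\tau-}$ and $\Delta_{\tau+}$ seen just before and just after a time $\tau$ are contained in $\Delta_\tau$.

Suppose that $y$ is feasible at time $\tau$ with tight set $T$, and that $I \subseteq T$ is independent. Choose a functional $\eta$ with $\eta(v_i)=1$ for $i \in I$, and put $y_t := y-(t-\tau)\eta$. For $t$ near $\tau$,
\begin{equation}\label{move}
  s_i(y_t,t) = 0 \quad (i \in I)
  \qquad \text{and} \qquad
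  s_i(y_t,t) > 0 \quad (i \notin T) .
\end{equation}
In particular, an independent tight set belongs to both $\Delta_{\tau-}$ and $\Delta_{\tau+}$. So $\Delta_t$ can change only at a \emph{critical} time, meaning one at which some tight set is dependent. By \eqref{slacksum} and genericity, $0$ is not critical.

Fix a critical time $\tau$ and a feasible $y_0$ whose tight set at that time is dependent. By unimodularity this tight set contains disjoint sets $A$ and $B$, not both empty, such that $\1_A-\1_B$ is a relation. Name them so that $a := |A| \ge b := |B|$, and put
\[
  C := A \cup B , \qquad
  \Lambda := \left\{ L \subseteq E \setminus C \,:\, L \cup C \in \Delta_\tau \right\} .
\]
Let $K$ be the $\Q$-vector space of relations $c$ with $c \cdot (w-\tau\1) = 0$. By \eqref{slacksum}, it contains every relation supported on a tight set at time $\tau$. The linear map $K \to \Q$, $c \mapsto c \cdot \1$, is injective because $w$ is generic. Therefore
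\begin{equation}\label{unique}
  K = \Q \, (\1_A - \1_B) \qquad \text{and} \qquad a > b .
\end{equation}
Consequently, every dependent tight set at time $\tau$ contains $C$, and it becomes independent when any element of $C$ is removed. For $c = \1_A-\1_B$, equation \eqref{slacksum} reads
\begin{equation}\label{balance}
  \sum_{i \in A} s_i(y,t) - \sum_{i \in B} s_i(y,t) = (a-b)(\tau-t) .
\end{equation}
In particular $(A,B)$ determines $\tau$, so there are finitely many critical times.

\begin{lemma}\label{jump}
At the critical time $\tau$,
\[
  g(\Delta_{\tau-}) - g(\Delta_{\tau+}) = \frac{x^b - x^a}{(1-x)^{a+b}} \, g(\Lambda) .
\]
\end{lemma}

\begin{proof}
We claim that a set $F \in \Delta_\tau$ is missing from $\Delta_{\tau+}$ exactly when $B \subseteq F$. If $B \subseteq F$ and $F \in \Delta_t$, then \eqref{balance} forces $t \le \tau$. Conversely, suppose that $j \in B \setminus F$, and let $T \supseteq F$ be a tight set at time $\tau$. If $T$ is independent, we already know that $F \in \Delta_{\tau+}$. Otherwise $C \subseteq T$, and we apply \eqref{move} with $I = T \setminus \{j\}$. By \eqref{balance} the one remaining slack is $s_j(y_t,t) = (a-b)(t-\tau)$, which is positive for $t>\tau$. So again $F \in \Delta_{\tau+}$, proving the claim.

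By \eqref{balance}, a tight set at time $\tau$ contains $B$ if and only if it contains $A$. The members of $\Delta_\tau$ containing $B$ are thus the sets $B \cup A' \cup L$ with $A' \subseteq A$ and $L \in \Lambda$, and so
\[
  g(\Delta_\tau) - g(\Delta_{\tau+})
  = \left( \frac{x}{1-x} \right)^{b} \left( 1 + \frac{x}{1-x} \right)^{a} g(\Lambda)
  = \frac{x^b}{(1-x)^{a+b}} \, g(\Lambda) .
\]
Exchanging $A$ with $B$ and $t>\tau$ with $t<\tau$ gives $g(\Delta_\tau) - g(\Delta_{\tau-}) = x^a (1-x)^{-a-b} g(\Lambda)$. Now subtract.
\end{proof}

\begin{lemma}\label{link}
There are a unimodular configuration of dimension $d-a-b+1$, indexed by $E \setminus C$, and a generic weight vector $w'$ for it such that $\Lambda = \Delta(w')$.
\end{lemma}

\begin{proof}
The span $W$ of $(v_i)_{i \in C}$ has dimension $a+b-1$ by \eqref{unique}. The images in $V/W$ of the $v_i$ with $i \notin C$ span and have sum zero. Give them the weights $w'_i := s_i(y_0,\tau)$. The functionals whose slacks at time $\tau$ vanish on $C$ are those of the form $y_0+\eta$ with $\eta(W)=0$, and their other slacks are $w'_i - \eta(v_i)$. Hence $\Lambda = \Delta(w')$.

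A relation $c'$ in $V/W$ extends to a relation $c \in \Q^E$ in $V$, and $c' \cdot w' = c \cdot (w-\tau\1)$ by \eqref{slacksum}. If this number is zero, then $c$ is supported on $C$ by \eqref{unique}, so $c'=0$. Thus $w'$ is generic.

Finally, let $I \subseteq C$ index a basis of $W$. If $S \subseteq E \setminus C$ is dependent in $V/W$, then $S \cup I$ is dependent in $V$ and so carries a nonzero relation with entries in $\{0,\pm1\}$. Its restriction to $S$ is a relation in $V/W$, and is nonzero because $I$ is independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shrink}]
We use induction on $|E|$. If $E$ is empty, then $d=0$ and $g(\Delta(w))=1$. Otherwise, \eqref{slacksum} with $c=\1$ shows that no functional is feasible for large $t$, so that $g(\Delta_t)$ is eventually $0$. Adding up Lemma \ref{jump} over the positive critical times, we obtain
\begin{equation}\label{recursion}
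  (1-x)^d g(\Delta(w)) = \sum_{\tau > 0 \text{ critical}} \left( x^b + \dots + x^{a-1} \right) \cdot \left( (1-x)^{d-a-b+1} g(\Lambda) \right) ,
\end{equation}
where $a$, $b$, and $\Lambda$ depend on $\tau$. In each term the first factor lies in $\U_{a+b-1}$, since $a>b$. The second lies in $\U_{d-a-b+1}$, by Lemma \ref{link} and induction. So every term lies in $\U_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{squarefree}, $h_m = h^{m/\sqrt m}$ with $h = h_{\sqrt m}$. By Lemma \ref{signs}, Proposition \ref{words} applies to $M_{\sqrt m}$ with $d = \phi(\sqrt m)$. It shows that $h(x) = (1-x)^d g(\Delta(w))$ is the $h$-polynomial of the simplicial polytope $\P$, which is (a). Theorem \ref{shrink} gives $h \in \U_d$, and hence $h_m \in \U_{\phi(m)}$. Both polynomials have constant term $1$, so their degrees are exactly $d$ and $\phi(m)$, and (b) follows.
\end{proof}

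\begin{remark}
This argument does not reprove Stanley's theorem for arbitrary simplicial polytopes. In general a flip comes from a relation $\sum_{i \in A} c_i v_i = \sum_{i \in B} c_i v_i$ with positive coefficients. Its direction in time is decided by comparing $\sum_{A} c_i$ with $\sum_{B} c_i$, whereas the sign of its effect on the $h$-polynomial is decided by comparing $|A|$ with $|B|$. Unimodularity makes these the same comparison.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Explicit Computations}\label{computationsection}

For $m=p$ prime, every relation is a multiple of $\1$. The sum \eqref{recursion} has a single term, with $a=p$, $b=0$, and $\Lambda = \{\emptyset\}$, and we recover Kl\o ve's formula $h_p(x) = 1+x+\dots+x^{p-1}$. One application of \eqref{recursion} also gives the formula for $h_{2p}$ that was conjectured in \cite{parker} and proved in \cite{beckhosten}.

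\begin{corollary}[Beck--Ho\c{s}ten]
For an odd prime $p$,
\[
  h_{2p}(x) = \sum_{j=0}^{(p-1)/2} \binom pj \left( x^j + \dots + x^{p-1-j} \right) .
\]
\end{corollary}

\begin{proof}
Fix $0<\delta<1/p$. Give the roots $\zeta_p^i$ weight $1$ and the roots $-\zeta_p^i$ weight $1+\delta$, and then perturb the weights to make them generic. We write $\approx$ for equality up to an error that tends to zero with the perturbation.

The minimal dependent sets are the pairs of opposite roots and, for each $J \subseteq \{0,\dots,p-1\}$, the $p$ roots occurring in the relation
\[
  \sum_{i \notin J} \zeta_p^i = \sum_{i \in J} \left( -\zeta_p^i \right) .
\]
By \eqref{slacksum}, a pair can be tight only at a time $\approx 1+\delta/2$. The set belonging to $J$ can be tight only at the time $\tau_J \approx 1 - j\delta/(p-2j)$ at which its relation is orthogonal to $w-t\1$, where $j=|J|$. No functional is feasible after $\tau_\emptyset \approx 1$, which rules out the pairs and all $J$ with $j>p/2$.

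If $j<p/2$, then $\tau_J>0$, and at this time exactly one functional makes the $p$ slacks in question vanish. The slacks of two opposite roots add up to $\approx 2+\delta-2\tau_J$, so the other $p$ slacks are positive. Thus $\tau_J$ is critical, with $a=p-j$, $b=j$, and $\Lambda=\{\emptyset\}$. Now apply Proposition \ref{words} and \eqref{recursion}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
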